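\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Av}{\mathcal{A}}

\begin{document}

\title{Sharp Global Averages for the Bandlimited Interpolation of Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be the bandlimited interpolation of independent, identically
distributed samples placed at the zeros $X$ of a sine-type function. Thakur
showed that $|f|$ almost surely has a bounded global average when the samples
are uniformly distributed. We prove that for any distribution whose range has
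width $2\alpha$, the function $\exp(\exp(\beta|f|/\alpha))$ has a bounded
global average if $\beta$ is below a critical exponent $\beta(X)$, and does not
if $\beta$ is above it. The exponent is given by a deterministic formula, lies
in $(0,\pi/2]$, and equals $\pi/2$ for equally spaced points. We also find the
almost sure growth of the maximum of $|f|$, with an error tending to zero for
uniform noise at the integers. For unbounded samples $a_k$, we show that $|f|$
has a bounded global average if and only if $a_k\in L\log L$, and we solve the
same problem for every power of $|f|$. Finally, we obtain a bound of optimal
order for the class of all real complete interpolating sequences.
\end{abstract}

\noindent{\small Mathematics Subject Classification (2020): Primary 30E05;
Secondary 94A20, 30D15, 60F15}

\noindent{\small Keywords: Sampling theorem, Nonuniform sampling, Sine-type
functions, Random series, Lebesgue constants, Complete interpolating sequences}

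\section{Introduction}\label{SecIntro}

A square integrable signal with frequencies in $[-\frac12,\frac12]$ is
recovered from its values $a_k$ at the integers by the
Whittaker-Shannon-Kotelnikov (WSK) series
\begin{equation}
\sum_{k=-\infty}^{\infty}a_k\frac{\sin(\pi(t-k))}{\pi(t-k)}.\label{WSK}
\end{equation}
Errors in the samples pass through the same series. They have no reason to
decay in time, and the kernel in (\ref{WSK}) is not summable, so bounded errors
can make the series diverge. One additional sample restores convergence and
assigns a \textit{bandlimited interpolation} $f$ to every bounded sequence.
This works at the integers and, more generally, at the zeros $X$ of a
\textit{sine-type function}, but the average of $|f|$ over $[-r,r]$ may still
grow like $\log r$ \cite{Th}.

Random errors behave better. For $g\ge0$, denote the \textit{global average}
of $g$ by
\[
\Av(g)=\sup_{r>0}\frac1{2r}\int_{-r}^{r}g(t)\,dt.
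\]
The main theorem of Thakur \cite{Th} is that $\Av(|f|)<\infty$ almost surely
when the samples are independent and uniformly distributed in
$[-\alpha,\alpha]$. He remarks that other symmetric distributions of bounded
support can be used as well. We ask how far the conclusion of this theorem can
be strengthened, and how far its hypotheses can be weakened.

Our main result is that $|f|$ can be replaced by a double exponential. We
attach to $X$ a number $\beta(X)\in(0,\pi/2]$ and show in Section
\ref{SecRandom} that almost surely,
\[
\Av\big(\exp(e^{\beta|f|/\alpha})\big)<\infty\quad\text{if }\beta<\beta(X),
\qquad
\Av\big(\exp(e^{\beta|f|/\alpha})\big)=\infty\quad\text{if }\beta>\beta(X).
\]
The samples may have any bounded distribution, which enters only through the
width $2\alpha$ of its range. We also determine $\max_{|t|\le r}|f(t)|$
asymptotically. It always has order $\log\log r$, and no choice of $X$ makes it
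asymptotically smaller than equal spacing does. For the series (\ref{WSK}) with
uniform noise, the maximum is almost surely
\begin{equation}
\frac{2\alpha}{\pi}\Big(\log\log r+2\gamma+\log\frac2\pi\Big)+o(1),
\label{IntroPeak}
\end{equation}
where $\gamma$ is Euler's constant.

For equally spaced points, these scales have appeared before. Improving on
Salem and Zygmund \cite{SZ}, Erd\H{o}s \cite{Er60} proved that the
trigonometric polynomial interpolating $2n+1$ random signs at equally spaced
points almost surely has maximum $\frac2\pi\log\log n+O(1)$. The leading term
of (\ref{IntroPeak}) is the analogue of his theorem, and the idea that peaks
come from runs of about $\log n$ aligned samples goes back to that work. Tails
of the form $\exp(-e^{\pi u/2+O(1)})$ were found for Fekete polynomials by
Conrey, Granville, Poonen and Soundararajan \cite{CGPS}, and have recently been
refined by Iggidr \cite{Ig}. Iksanov and Wachtel \cite{IW} obtained precise
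tails for the single random variable $\sum a_k/k$. All of these results depend
on an explicit kernel. A general sine-type sequence has neither an explicit
kernel nor translation invariance, and the places where it amplifies noise most
may be very sparse. The formula for $\beta(X)$ weighs the amplification at such
places against their frequency.

We then turn to the hypotheses. In Section \ref{SecUnbounded} we allow
unbounded samples and prove that Thakur's conclusion holds exactly when
$\E|a_0|\log(2+|a_0|)<\infty$. The corresponding condition for
$\Av(|f|^p)<\infty$ is $\E|a_0|^p<\infty$ when $p>1$, and $\E|a_0|<\infty$
when $p<1$. In Section \ref{SecCIS} we allow $X$ to be any real complete
interpolating sequence. The double exponential is then lost, but the
exponential of a square still has a bounded global average, and the square
cannot be replaced by a higher power.

Section \ref{SecBG} collects the known results that we use. Section
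\ref{SecExp} is deterministic, and contains the definition and basic properties
of $\beta(X)$.

\section{Background Material}\label{SecBG}

The letters $c$ and $C$ denote positive constants that may change from line to
line. They may depend on the interpolation points, on the distribution of the
samples and on fixed parameters such as $p$ and $\epsilon$, but not on running
variables such as $j,k,n,t$ and $u$. The notation $g_1\lesssim g_2$ means
$g_1\le Cg_2$, and $g_1\eqsim g_2$ means that this holds in both directions.
All samples are real.

Let $X=\{x_k\}_{k\in\Z}\subset\R$ satisfy $\inf_k(x_{k+1}-x_k)>0$, and let
\[
S(z)=\lim_{R\to\infty}\prod_{|x_k|<R}\Big(1-\frac z{x_k}\Big),\qquad
\varphi_k(z)=\frac{S(z)}{S'(x_k)(z-x_k)},
\]
where a factor with $x_k=0$ is read as $z$. We call $X$ a \textit{sine-type
sequence} if the product converges and, for each $\epsilon>0$,
\begin{equation}
|S(z)|\eqsim e^{\pi|\mathrm{Im}\,z|}\qquad\text{when }
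\mathrm{dist}(z,X)>\epsilon.\label{Sine}
\end{equation}
We have normalized the type of $S$ to be $\pi$ by a dilation, which does not
affect $\Av$. Until Section \ref{SecCIS}, $X$ is a sine-type sequence. It is
known \cite{Le} that $S$ is then bounded on horizontal strips, that
$|S'(x_k)|\eqsim1$ and $x_{k+1}-x_k\eqsim1$, and that
\begin{equation}
\Big\Vert\sum c_k\varphi_k\Big\Vert_{L^p}\lesssim\Vert\{c_k\}\Vert_{l^p},
\qquad1<p<\infty.\label{Lp}
\end{equation}
The maximum principle and Cauchy's estimate give
\begin{equation}
|\varphi_k(t)|+|\varphi_k'(t)|\lesssim\frac1{1+|t-x_k|},\qquad t\in\R.
\label{Decay}
\end{equation}
By (\ref{Sine}), we also have $|\varphi_k(t)|\gtrsim(1+|t-x_k|)^{-1}$ when
$\mathrm{dist}(t,X)\ge c$.

Fix a real point $\tilde x\notin X$ and an additional sample $\tilde a$.
Following \cite{Th}, the bandlimited interpolation of $\{a_k\}$ is
\begin{equation}
f(z)=\tilde a\frac{S(z)}{S(\tilde x)}+\sum_k a_k\psi_k(z),\qquad
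\psi_k(z)=\varphi_k(z)-\varphi_k(\tilde x)\frac{S(z)}{S(\tilde x)}
=\varphi_k(z)\frac{\tilde x-z}{\tilde x-x_k}.\label{Interp}
\end{equation}
The series converges locally uniformly if $\sum|a_k|/(1+k^2)<\infty$. Changing
$\tilde a$ or finitely many $a_k$ adds to $f$ a function that is bounded on
$\R$. In our results $\tilde a$ is arbitrary, and may be random.

We will need a weak type inequality \cite{Lo} and two concentration
inequalities \cite{Ho,Ta}.

\begin{thm*}
(Boole-Loomis) For finitely many real $c_k$ and any $v>0$, the set of $t\in\R$
with $|\sum c_k/(t-x_k)|>v$ has measure at most $4v^{-1}\sum|c_k|$.
\end{thm*}

\begin{thm*}
(Hoeffding) Let $\xi_k$ be independent, with mean zero and $|\xi_k|\le1$. If
$\sum c_k^2\le1$, then $\E\exp(c(\sum c_k\xi_k)^2)\le2$ for an absolute
constant $c>0$.
\end{thm*}

\begin{thm*}
(Talagrand) Let $\xi=(\xi_1,\dots,\xi_n)$ have independent coordinates in
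$[-1,1]$, and let $G$ be convex and $L$-Lipschitz on Euclidean $\R^n$. If $M$
is a median of $G(\xi)$, then $\Prob(|G(\xi)-M|\ge v)\le4\exp(-v^2/(16L^2))$.
\end{thm*}

\section{The Critical Exponent of a Sampling Sequence}\label{SecExp}

We first measure how many samples must cooperate to produce a large value on
the interval $I_j=[j,j+1]$, $j\in\Z$. Define
\[
L_j(N)=\max_{t\in I_j}\sum_{|x_k-j|\le N}|\varphi_k(t)|,\qquad
N_j(u)=\min\{N\in\Z:N\ge1,\ L_j(N)\ge u\},
\]
and, for integers $n\ge1$,
\[
W_n(u)=\sum_{-n\le j<n}e^{-N_j(u)}.
\]
This sum increases with $n$ and is nonincreasing in $u$. It will play the role
of the number of peaks of height $u$ in $[-n,n]$. The \textit{critical
exponent} and the \textit{peak level} of $X$ are
\begin{align}
\beta(X)&=\sup\big\{\beta>0:\ \exists u_0\ \forall u\ge u_0\ \forall n\ge1,\ \
W_n(u)\le1+n\exp(-e^{\beta u})\big\},\label{Beta}\\
U(n)&=\sup\{u:W_n(u)\ge1\},\qquad n\ge2.\nonumber
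\end{align}

\begin{lem}\label{LemDet}
The following estimates hold.

I: If $y,t\in\R$, $R\ge1$ and $|t-y|\le R/2$, then
$\sum_{|x_k-y|\le R}\varphi_k(t)=1+O(1/R)$.

II: There is a constant $C_0$ such that for all large $u$ and all $j$,
\[
e^{cu}\le N_j(u)\le e^{Cu},\qquad L_j(N_j(u))\le u+C_0,\qquad
N_j(u+C_0)\ge2N_j(u).
\]
\end{lem}

\begin{proof}
Since $X$ is separated, each unit interval in $(0,\infty)$ contains a radius
$\rho$ for which the circle $|w-y|=\rho$ has distance at least $c$ from $X$.
Call such a radius admissible, and choose one in $[R,R+1]$. For $t\notin X$,
the residue theorem and (\ref{Sine}) give
\[
\Big|1-\sum_{|x_k-y|<\rho}\varphi_k(t)\Big|
=\Big|\frac{S(t)}{2\pi i}\int_{|w-y|=\rho}\frac{dw}{S(w)(w-t)}\Big|
\lesssim\frac1R\int_{|w-y|=\rho}e^{-\pi|\mathrm{Im}\,w|}|dw|\lesssim\frac1R.
\]
The points with $R<|x_k-y|<\rho$ contribute $O(1/R)$, and the case $t\in X$
follows by continuity. This proves (I).

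Each $I_j$ contains a point at distance at least $c$ from $X$. Hence
(\ref{Decay}) and the lower bound stated after it show that for $N\ge1$,
\[
c\log N-C\le L_j(N)\le C(1+\log N),\qquad L_j(4N)\le L_j(N)+C_0.
\]
The first pair of inequalities gives the bounds on $N_j(u)$. If
$N=N_j(u)\ge2$, then $L_j(2N)\le L_j(4(N-1))<u+C_0$, which gives the other two
claims.
\end{proof}

The next theorem will imply that equal spacing is optimal. It is a counterpart
of Erd\H{o}s's lower bound $\frac2\pi\log n-O(1)$ for the Lebesgue constants of
polynomial interpolation \cite{Er61}. Tao \cite{Tao} has localized that bound
by means of local Bernstein inequalities. We use the same principle, which is
simpler to apply here because of (\ref{Sine}).

\begin{thm}\label{ThmExp}
Every sine-type sequence satisfies $0<\beta(X)\le\pi/2$, and for large $n$,
\[
\frac2\pi\log\log n-C\le U(n)\le C\log\log n.
\]
\end{thm}

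\begin{proof}
Lemma \ref{LemDet} gives $W_n(u)\le2n\exp(-e^{cu})$, so $\beta(X)>0$ and
$U(n)\lesssim\log\log n$.

For the other bounds, take $y\in\R$ and an integer $N\ge2$, and put
\[
\sigma(t)=\frac{\sin((t-y)/N)}{(t-y)/N}.
\]
The function $S\sigma$ has type at most $\pi+1/N$ and tends to zero on $\R$.
Let $\tau$ be a point where its modulus on $\R$ is largest. This maximum is at
least $c$, as we see by testing a point of $[y,y+1]$ away from $X$. Since $S$
is bounded, $|\sigma(\tau)|\ge c$, and so $|\tau-y|\lesssim N$. Bernstein's
inequality at the zero $x_k$ reads
\[
|S'(x_k)\sigma(x_k)|\le(\pi+1/N)|S(\tau)\sigma(\tau)|.
\]
As $|\sigma'|\le1/N$, it follows that
\begin{equation}
|\varphi_k(\tau)|\ge\frac1{\pi+1/N}\Big(\frac1{|\tau-x_k|}-\frac CN\Big).
\label{Bern}
\end{equation}
Let $\nu(s)$ be the number of $x_k$ with $|x_k-\tau|\le s$, and let
$J(R)=\int_0^R\nu(s)s^{-1}ds$. Jensen's formula and (\ref{Sine}) give
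$J(R)\ge2R-C$ for radii admissible about $\tau$, and then for all $R\ge1$ by
monotonicity. Integrating by parts twice,
\[
\sum_{|x_k-\tau|\le N}\frac1{|\tau-x_k|}\ge\int_0^N\frac{\nu(s)}{s^2}ds
\ge\int_1^N\frac{J(s)}{s^2}ds\ge2\log N-C.
\]
We sum (\ref{Bern}) over these $O(N)$ points and obtain
$L_{\lfloor\tau\rfloor}(N+1)\ge\frac2\pi\log N-C$.

Since $y$ was arbitrary, for large $u$ there is an $M\eqsim e^{\pi u/2}$ such
that every interval of length $M$ contains an integer $j$ with $N_j(u)\le M$.
Therefore $W_n(u)\ge(n/M)e^{-M}\ge ne^{-2M}$ for $n\ge M$. Letting
$n\to\infty$ shows that no $\beta>\pi/2$ is allowed in (\ref{Beta}). Choosing
$u=\frac2\pi\log\log n-C$ so that $2M\le\log n$ gives $U(n)\ge u$.
\end{proof}

For periodic sampling, both quantities are explicit.

\begin{example*}
Suppose $X+T=X$ for some $T>0$, and let
\[
\kappa=\frac{2\Vert S\Vert_{L^\infty}}{T}\sum_{0\le x_k<T}\frac1{|S'(x_k)|}.
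\]
Then $\beta(X)=1/\kappa$ and $U(n)=\kappa\log\log n+O(1)$.
\end{example*}

Indeed, $S(z+T)=\pm S(z)$ by (\ref{Sine}) and Liouville's theorem. Summing over
periods gives, uniformly in $j$,
\[
L_j(N)=\kappa\,\frac{\max_{I_j}|S|}{\Vert S\Vert_{L^\infty}}\log N+O(1).
\]
Thus $N_j(u)\gtrsim e^{u/\kappa}$ for all $j$, and
$N_j(u)\lesssim e^{u/\kappa}$ on a set of $j$ with bounded gaps. Both formulas
follow. In particular, $\beta(\Z)=\pi/2$. For
$X=(2\Z+\delta)\cup(2\Z-\delta)$ with $0<\delta\le\frac12$, the function $S$ is
a multiple of $\cos\pi z-\cos\pi\delta$, and
$\beta(X)=\frac\pi2\tan\frac{\pi\delta}2$. Every value permitted by Theorem
\ref{ThmExp} therefore occurs.

\section{Bandlimited Interpolation of Bounded Noise}\label{SecRandom}

The following theorem is our main result.

\begin{thm}\label{ThmMain}
Let $X$ be a sine-type sequence. Let $\{a_k\}$ be bounded i.i.d.\ random
variables with $\operatorname{ess\,sup}a_0-\operatorname{ess\,inf}a_0=2\alpha>0$,
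and let $f$ be their bandlimited interpolation. Then the following statements
hold almost surely.

I: $\Av\big(\exp(e^{\beta|f|/\alpha})\big)$ is finite for every
$0<\beta<\beta(X)$ and infinite for every $\beta>\beta(X)$.

II: $\max_{|t|\le n}|f(t)|=(\alpha+o(1))U(n)$ as $n\to\infty$. If the samples
are uniformly distributed, this maximum is $\alpha U(n)+O(1)$.
\end{thm}

Since $\beta(X)>0$, part (I) contains the main theorem of \cite{Th}. The
samples need not be symmetric or have mean zero. We make no claim about
$\beta=\beta(X)$ for general $X$, but Theorem \ref{ThmWSK} below examines this
endpoint for the WSK series.

Neither statement is affected by adding a bounded function to $f$, since in (I)
this can be absorbed by an arbitrarily small change of $\beta$. Lemma
\ref{LemDet} (I) gives $\sum_k\psi_k=1-S/S(\tilde x)$, so we may also add a
constant to all the samples. For the rest of the section, we therefore assume
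that $\alpha=1$ and $\E a_k=0$, and we write $\mu\pm1$ for the endpoints of the
range of $a_k$. The series $\sum a_k\varphi_k(\tilde x)$ converges almost
surely, because its variances are summable. Hence
\[
F=\lim_{R\to\infty}\sum_{|x_k|\le R}a_k\varphi_k
\]
almost surely exists as a locally uniform limit, and $f-F$ is a multiple of
$S$.

The proof uses three lemmas. The first replaces $F$ on $I_j$ by a short sum,
the second estimates the probability that this sum has a peak, and the third
counts the peaks at all heights and on all scales at once. The short sums are
\[
F_j=\sum_{|x_k-j|\le R_j}a_k\varphi_k,\qquad R_j=2+\log^2(1+|j|).
\]

\begin{lem}\label{LemTail}
For $1\le N\le R\le\infty$ and $v>0$,
\[
\Prob\Big(\max_{I_j}\Big|\sum_{N<|x_k-j|\le R}a_k\varphi_k\Big|>v\Big)
\le2e^{-cNv^2}.
\]
In particular, $\max_{I_j}|F-F_j|\to0$ almost surely as $|j|\to\infty$.
\end{lem}

\begin{proof}
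Let $G$ be the sum. By Fatou's lemma we may assume $R<\infty$. For $t\in I_j$,
(\ref{Decay}) shows that the squares of the coefficients of $G(t)$ and $G'(t)$
sum to $O(1/N)$. Hoeffding's inequality gives $\E e^{cNG(t)^2}\le2$ and
$\E e^{cNG'(t)^2}\le2$. Since $\max_{I_j}G^2\le2\int_{I_j}(G^2+G'^2)$, Jensen's
inequality yields
\[
\E\exp\Big(\frac{cN}4\max_{I_j}G^2\Big)
\le\frac12\int_{I_j}\E\big(e^{cNG(t)^2}+e^{cNG'(t)^2}\big)dt\le2.
\]
The first claim follows from Markov's inequality. The second follows from the
Borel-Cantelli lemma, because $\sum_je^{-cR_jv^2}<\infty$ for each $v>0$.
\end{proof}

Fix $0<\epsilon<1$. For uniformly distributed samples we also allow
$\epsilon=0$. Given a constant $C_1$, consider the events
\begin{align*}
A_j(u)&=\{\max\nolimits_{I_j}|F_j|>u+C_1\},\\
B_j(u)&=\{F_j\ge(1-\epsilon)u-C_1\text{ on some subinterval of }I_j
\text{ of length }1/(C_1u)\}.
\end{align*}

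\begin{lem}\label{LemCell}
We can choose $C_1$ so that for all large $u$ and all $j$,
\[
\Prob(A_j(u))\le e^{-2N_j(u)},\qquad\text{and}\qquad
\Prob(B_j(u))\ge e^{-N_j(u)/2}\quad\text{if }N_j(u)\le R_j.
\]
\end{lem}

\begin{proof}
For $N\ge2$ and $t\in I_j$, Lemma \ref{LemDet} (I) gives
\begin{equation}
\sum_{|x_k-j|\le N}a_k\varphi_k(t)=\sum_{|x_k-j|\le N}(a_k-\mu)\varphi_k(t)+O(1).
\label{Near}
\end{equation}
Take $N=\min(N_j(u),R_j)$. Since $|a_k-\mu|\le1$, Lemma \ref{LemDet} (II)
bounds the modulus of (\ref{Near}) by $u+C$. If $F_j$ has any further terms,
then $N=N_j(u)$. By Lemma \ref{LemTail}, the maximum modulus of their sum on
$I_j$ exceeds a large constant $v$ with probability at most
$2e^{-cNv^2}\le e^{-2N}$. This proves the first bound.

For the second, take $N=N_j(u-mC_0)\le2^{-m}N_j(u)$, where the integer $m$ is
fixed below. Let $\tau\in I_j$ be a point where $L_j(N)$ is attained, and
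consider the event
\begin{equation}
(a_k-\mu)\varphi_k(\tau)\ge(1-\epsilon)|\varphi_k(\tau)|\qquad
\text{whenever }|x_k-j|\le N.\label{Align}
\end{equation}
It holds if each of $O(N)$ samples lies within $\epsilon$ of a prescribed
endpoint of its range. Its probability is therefore at least $e^{-CN}$, with
$C$ independent of $m$. On this event, the left side of (\ref{Near}) is at
least $(1-\epsilon)(u-mC_0)-C$ at $\tau$, and its derivative on $I_j$ is
$O(\log N)=O(u)$. The remaining terms of $F_j$ are independent of
(\ref{Align}). For large $u$, Lemma \ref{LemTail} shows that their sum is
bounded by $1$ on $I_j$ with probability at least $\frac12$. Choosing first $m$
and then $C_1$ large, we get
$\Prob(B_j(u))\ge\frac12e^{-CN}\ge e^{-N_j(u)/2}$.

For uniform samples and $\epsilon=0$, replace $\epsilon$ in (\ref{Align}) by
$\epsilon_k=(1+|x_k-j|)/(1+N)$. The loss at $\tau$ is
$\sum\epsilon_k|\varphi_k(\tau)|=O(1)$. The probability is at least
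$\prod(\epsilon_k/2)\ge e^{-CN}$, because $X$ is separated and
$\sum_{h=1}^{N+1}\log\frac{2(N+1)}h\lesssim N$. The rest of the argument is
unchanged.
\end{proof}

Let $Y_n(u)$ and $Z_n(u)$ be the numbers of $j\in[-n,n)$ for which $A_j(u)$ and
$B_j(u)$ occur, respectively.

\begin{lem}\label{LemCount}
Almost surely, there is a $u_0$ such that for all integers $u\ge u_0$ and all
$n\ge1$,
\[
Y_n(u)\le\max(W_n(u)-1,0),\qquad\text{and}\qquad
Z_n(u)\ge W_n(u)\quad\text{if }W_n(u)\ge1.
\]
\end{lem}

\begin{proof}
Fix a large integer $u$ and omit it from the notation. By Lemma \ref{LemDet},
$e^{-N_j/2}\le\delta:=\exp(-\frac12e^{cu})$ for all $j$, and we may assume
$\delta\le\frac18$. For $i\ge0$, let $n_i$ be the least $n$ with $W_n\ge2^i$.
The increments of $W_n$ are less than $1$ and $W_n\ge n\exp(-e^{Cu})$, so
\[
2^i\le W_{n_i}<2^{i+1},\qquad\log n_i\lesssim i+e^{Cu}.
\]
For $j,j'\in[-n_i,n_i)$, the functions $F_j$ and $F_{j'}$ are independent if
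$|j-j'|>2R_{n_i}$. The variance of each of $Y_{n_i}$ and $Z_{n_i}$ is thus at
most $D$ times its mean, where
\[
D=4R_{n_i}+1\lesssim(1+i)^2e^{2Cu}.
\]

Lemma \ref{LemCell} gives $\E Y_{n_i}\le\delta2^{i+1}\le2^{i-2}$. The indices
with $N_j>R_j$ contribute at most $\sum_j\min(\delta,e^{-R_j})$ to $W_{n_i}$,
and this is less than $\frac12$ for large $u$. Applying Lemma \ref{LemCell} to
the other indices gives $\E Z_{n_i}\ge2^{i-1}/\delta\ge2^{i+2}$. By Chebyshev's
inequality,
\[
\Prob(Y_{n_i}\ge2^{i-1})+\Prob(Z_{n_i}<2^{i+1})\lesssim D\delta2^{-i}
\lesssim(1+i)^22^{-i}\exp\big(2Cu-\tfrac12e^{cu}\big).
\]
This is summable over both $i$ and $u$. Almost surely, then, we have
$Y_{n_i}<2^{i-1}$ and $Z_{n_i}\ge2^{i+1}$ for all large $u$ and all $i$.

If $n<n_0$, then $W_n<1$ and $Y_n\le Y_{n_0}=0$. If $n_i\le n<n_{i+1}$, then
\[
Y_n\le Y_{n_{i+1}}\le2^i-1\le W_n-1,\qquad Z_n\ge Z_{n_i}\ge2^{i+1}>W_n.\qedhere
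\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $F^*=F_j$ on $[j,j+1)$. By Lemma \ref{LemTail}, $f-F^*$ is almost surely
bounded, so it suffices to treat $F^*$. We work on the event where Lemma
\ref{LemCount} holds for all permitted rational $\epsilon$, and write
$\Phi(x)=\exp(e^{\beta x})$.

Suppose $\beta<\beta'<\beta(X)$. By (\ref{Beta}) and Lemma \ref{LemCount},
there is an integer $u_0$ such that $Y_n(u)\le n\exp(-e^{\beta'u})$ for all $n$
and all integers $u\ge u_0$. Sorting the intervals $I_j$ by the maximum of
$|F_j|$, we find that
\[
\frac1{2n}\int_{-n}^n\Phi(|F^*|)\,dt\le\Phi(u_0+C_1)
+\sum_{u\ge u_0}\exp(-e^{\beta'u})\Phi(u+1+C_1).
\]
The right side is finite and independent of $n$, so $\Av(\Phi(|F^*|))<\infty$.

Suppose instead that $\beta>\beta'>\beta(X)$, and choose $\epsilon$ with
$(1-\epsilon)\beta>\beta'$. There are arbitrarily large $v$ for which
$W_n(v)>1+n\exp(-e^{\beta'v})$ for some $n$. Put $u=\lfloor v\rfloor$. Then
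$Z_n(u)\ge W_n(u)\ge W_n(v)$, and
\[
\frac1{2n}\int_{-n}^n\Phi(|F^*|)\,dt\ge\frac1{2C_1u}
\exp\big(e^{\beta((1-\epsilon)u-C_1)}-e^{\beta'(u+1)}\big).
\]
The right side tends to infinity with $u$, which proves (I).

For (II), recall that $U(n)\to\infty$. For large $n$, the integer
$u\in(U(n),U(n)+1]$ has $W_n(u)<1$, so $Y_n(u)=0$. The integer
$u\in[U(n)-1,U(n))$ has $W_n(u)\ge1$, so $Z_n(u)\ge1$. Hence
\[
(1-\epsilon)(U(n)-1)-C_1\le\sup_{[-n,n)}|F^*|\le U(n)+1+C_1.
\]
Here $\epsilon$ is arbitrarily small, and can be zero for uniform samples.
\end{proof}

For uniform noise at the integers, we can go one order further. At this
precision a multiple of $\sin\pi t$ is no longer negligible, so we state the
result for the WSK series itself.

\begin{thm}\label{ThmWSK}
Let $F$ be the series (\ref{WSK}), where the $a_k$ are independent and
uniformly distributed in $[-\alpha,\alpha]$, and let
$\lambda_*=\frac\pi2e^{-2\gamma}$. Then the following statements hold almost
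surely.

I: $\Av\big(\exp(\lambda e^{\pi|F|/(2\alpha)})\big)$ is finite for
$0<\lambda<\lambda_*$ and infinite for $\lambda>\lambda_*$.

II: $\max_{|t|\le r}|F(t)|=\frac{2\alpha}\pi(\log\log r-\log\lambda_*)+o(1)$ as
$r\to\infty$.
\end{thm}

\begin{proof}
We estimate the tails of $F(t)$ by the standard exponential change of measure,
as in \cite{IW}, keeping track of the dependence on $t$. Let $\alpha=1$,
$K=2/\pi$ and $g(x)=\log(\sinh(x)/x)$. The function $g$ is even, convex,
nonnegative and $1$-Lipschitz. Put
\[
\Lambda_t(s)=\log\E e^{sF(t)}=\sum_kg(s\varphi_k(t)),\qquad
\Lambda(s)=\Lambda_{1/2}(s)=2\sum_{m\ge1}g\Big(\frac{s/\pi}{m-1/2}\Big).
\]

We first expand $\Lambda$. Write $g(x)=x\one_{x>1}+h(x)$ for $x>0$. Since
$g'(x)/x=\sum_{m\ge1}2/(x^2+\pi^2m^2)$, integration by parts gives, as
$y\to\infty$,
\[
\int_0^{\pi y}\frac{g(x)}{x^2}dx=-\frac{g(\pi y)}{\pi y}
+\sum_{m\ge1}\frac2{\pi m}\arctan\frac ym=\log y+\gamma-1+o(1).
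\]
For the last step, the series differs from $\sum_{m\le y}1/m$ by a Riemann sum
for $\int_0^\infty(\frac2\pi\arctan\frac1v-\one_{v\le1})\frac{dv}v$, and the
substitution $v\to1/v$ shows that this integral is zero. Thus
$\int_0^\infty h(1/v)\,dv=\gamma-1-\log\pi$. The integrand here is integrable
and monotone on each side of $v=1$, so its midpoint Riemann sums converge.
Using also $\sum_{m-1/2<y}(m-\frac12)^{-1}=\log y+\gamma+2\log2+o(1)$, we
obtain
\begin{equation}
\Lambda(s)=Ks(\log s+b-1)+o(s),\qquad b=2\gamma+2\log K.\label{Cumulant}
\end{equation}

Next let $t=\frac12+y$ with $|y|\le\frac12$, and let
$\theta=\cos\pi y\le1-4y^2$. The numbers $|\varphi_k(t)|$ and
$\theta|\varphi_k(\frac12)|$ differ by $|y\varphi_k(t)|/|k-\frac12|$. Hence
$|\Lambda_t(s)-\Lambda(\theta s)|\le Cs|y|$. Convexity gives
$\Lambda(\theta s)\le\theta\Lambda(s)$, so
\[
\Lambda_t(s)\le\Lambda(s)-4y^2\Lambda(s)+Cs|y|\le\Lambda(s)+O(s/\log s).
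\]
By periodicity, the last bound holds for every real $t$. The same comparison
and (\ref{Cumulant}) give $\Lambda_t(s)=\Lambda(s)+o(s)$ uniformly for
$|y|\lesssim1/\log s$.

Define $s=s(u)$ by $u=K(\log s+b)$. Then $Ks=\lambda_*e^{u/K}$ and
$\Lambda(s)-su=-Ks+o(s)$. Markov's inequality and symmetry give
\begin{equation}
\Prob(|F(t)|>u)\le\exp\big(-(\lambda_*+o(1))e^{u/K}\big)\qquad
\text{uniformly in }t\in\R.\label{TailUp}
\end{equation}
Since $g\ge0$, this bound also holds for every $F_j(t)$.

For a lower bound, fix $0<\epsilon<1$, take $s=s(u+\epsilon)$ and suppose
$|t-\frac12|\le1/u$. Let $\Prob_s$ be the probability measure with density
$e^{sF(t)-\Lambda_t(s)}$. For $\eta=\pm\epsilon$, (\ref{Cumulant}) gives
\[
\log\E_se^{\eta s(F(t)-u-\epsilon)}=Ks\big((1+\eta)\log(1+\eta)-\eta\big)+o(s)
\le K\epsilon^2s+o(s).
\]
As $K<1$, Markov's inequality shows that $\Prob_s(u<F(t)<u+2\epsilon)\to1$.
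Therefore
\[
\Prob(F(t)>u)\ge\tfrac12e^{\Lambda_t(s)-s(u+2\epsilon)}
=e^{-(K+\epsilon+o(1))s}.
\]
Since $\epsilon$ is arbitrary,
\begin{equation}
\Prob(F(t)>u)\ge\exp\big(-(\lambda_*+o(1))e^{u/K}\big)\qquad
\text{uniformly for }|t-\tfrac12|\le1/u.\label{TailLow}
\end{equation}

The integrals of $\exp(\lambda e^{|F|/K})$ over the intervals $I_j$ form a
stationary ergodic sequence. Their mean is finite for $\lambda<\lambda_*$ by
(\ref{TailUp}), and infinite for $\lambda>\lambda_*$ by (\ref{TailLow}).
Birkhoff's ergodic theorem proves (I).

For (II), let $n$ run through the powers of $2$, and put
$u_n=K\log(\lambda_*^{-1}\log n)$. For $|j|\le n$ we have
$|F_j'|\lesssim\log\log n$ on $I_j$. A grid of $O(n\log n)$ points thus
determines $\sup_{[-n,n)}|F^*|$ up to $o(1)$. By (\ref{TailUp}), $|F^*|$
exceeds $u_n+\epsilon$ at a given point with probability at most $n^{-1-c}$. So
almost surely, the supremum is at most $u_n+2\epsilon$ for large $n$.

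On the other hand, (\ref{TailLow}) and Lemma \ref{LemTail} show that for
$n/2\le j<n$,
\[
\Prob\big(F_j(j+\tfrac12)>u_n-2\epsilon\big)\ge n^{-1+c}.
\]
We can select at least $cn/\log^2n$ of these events that depend on disjoint
sets of samples. The probability that none of them occurs is summable in $n$.
Since $\max_{I_j}|F-F_j|\to0$, $u_n\to\infty$ and $u_{2n}-u_n\to0$, part (II)
follows.
\end{proof}

\section{Bandlimited Interpolation of Unbounded Noise}\label{SecUnbounded}

We now identify all the distributions for which $\Av(|f|^p)$ is finite. We
assume $\E|a_0|^{1/2}<\infty$, which is exactly the condition for $f$ to be
defined. Indeed, it implies $\sum_{k\ne0}\E\min(1,|a_k|/k^2)<\infty$, so that
(\ref{Interp}) converges almost surely. If it fails, the Borel-Cantelli lemma
shows that $a_k/k^2$ almost surely does not tend to zero.

\begin{thm}\label{ThmMoment}
Let $X$ be a sine-type sequence, let $\{a_k\}$ be i.i.d.\ with
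$\E|a_0|^{1/2}<\infty$, and let $f$ be their bandlimited interpolation. For
$p>0$, define
\[
\Psi_p(x)=\begin{cases}x,&p<1,\\ x\log(2+x),&p=1,\\ x^p,&p>1.\end{cases}
\]
Then $\Av(|f|^p)$ is almost surely finite if $\E\Psi_p(|a_0|)<\infty$, and is
almost surely infinite otherwise.
\end{thm}

The three cases parallel the theorems of Kolmogorov, Zygmund and Riesz on
conjugate functions. The last step of the proof is the known relation between
$L\log L$ and the integrability of $\sup_h|a_h|/h$ (see Burkholder \cite{Bu}).

\begin{proof}
Suppose first that $\E\Psi_p(|a_0|)<\infty$, so that $\E|a_0|<\infty$. For
$r\ge1+|\tilde x|$, let $T_r=\sum_{|x_k|\le2r}a_k\varphi_k$. Then
\begin{equation}
f(t)=T_r(t)+(\tilde a-T_r(\tilde x))\frac{S(t)}{S(\tilde x)}
+\sum_{|x_k|>2r}a_k\psi_k(t).\label{Split}
\end{equation}
For $|t|\le r$, the last sum is at most $Cr\sum_{|x_k|>2r}|a_k|x_k^{-2}$ in
modulus. The strong law of large numbers, applied on dyadic blocks, shows that
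this is almost surely bounded in $r$.

To bound $T_r(\tilde x)$, put $a_k'=a_k\one_{|a_k|\le|x_k|}$. Almost surely
$a_k'=a_k$ for all but finitely many $k$. Moreover,
\[
\sum_k\mathrm{var}(a_k'\varphi_k(\tilde x))\lesssim\E|a_0|,\qquad
\sum_{|x_k|\le2r}\E a_k'\,\varphi_k(\tilde x)
=\E\Big(a_0\sum_{|a_0|\le|x_k|\le2r}\varphi_k(\tilde x)\Big).
\]
The first estimate makes the centered series converge almost surely. The inner
sum in the second formula is uniformly bounded by Lemma \ref{LemDet} (I). Thus
$T_r(\tilde x)$ is almost surely bounded in $r$.

If $p>1$, then $\int|T_r|^p\lesssim\sum_{|x_k|\le2r}|a_k|^p$ by (\ref{Lp}). If
$p\le1$, fix $v>0$. We apply the Boole-Loomis theorem to the terms with
$|a_k|>v$, and (\ref{Lp}) with exponent $2$ to the others. This gives
\[
|\{t:|T_r(t)|>v\}|\lesssim\sum_{|x_k|\le2r}
\min\Big(\frac{|a_k|}v,\frac{a_k^2}{v^2}\Big),
\]
which we integrate against $pv^{p-1}dv$ over $v\ge1$. In every case,
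\[
\int_{-r}^r|T_r|^pdt\lesssim r+\sum_{|x_k|\le2r}\Psi_p(|a_k|).
\]
The right side is almost surely $O(r)$, so (\ref{Split}) gives
$\Av(|f|^p)<\infty$.

For the converse, $\{\Av(|f|^p)<\infty\}$ is a tail event, so we suppose it has
probability one and deduce the moment condition. We may take $\tilde a=0$. We
may also assume that the samples are symmetric. Subtracting an independent copy
of the samples preserves the finiteness of $\Av(|f|^p)$, and by Fubini's
theorem the moment condition for the difference implies the one for $a_0$.

Condition on the moduli $|a_k|$, so that only the independent signs remain
random, and let $Q(t)^2=\sum a_k^2\psi_k(t)^2$. By the Khintchine and Minkowski
inequalities, the conditional $L^1$ and $L^2$ norms of $\int_{-r}^r|f|^p$ are
both comparable to $\int_{-r}^rQ^p$. The Paley-Zygmund inequality then shows
that for each $r$, we have $\int_{-r}^r|f|^p\ge c\int_{-r}^rQ^p$ with
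conditional probability at least $c$. If $\Av(Q^p)$ were infinite, then
$\Av(|f|^p)$ would be infinite with conditional probability at least $c$. Hence
$\Av(Q^p)<\infty$ almost surely.

Let $n$ be large and $n\le j,k\le2n$. By the last formula in (\ref{Interp}),
$|\psi_k|\gtrsim(1+|j-k|)^{-1}$ on the middle third of $[x_j,x_{j+1}]$. It
follows that the sequence
\[
V_n=\frac1n\sum_{j=n}^{2n}\ \max_{n\le k\le2n}\Big(\frac{|a_k|}{1+|j-k|}\Big)^p
\]
is almost surely bounded. Since $V_n\ge(|a_n|/(n+1))^p$, the Borel-Cantelli
lemma gives $\E|a_0|<\infty$. This settles the case $p<1$.

Now keep only $j\le k<j+H$ in the maximum, for a fixed $H$. The ergodic
theorem, applied to bounded truncations, gives
$\liminf V_n\ge\E\max_{1\le h\le H}(|a_h|/h)^p$ almost surely. Letting
$H\to\infty$, we find that $a^*=\sup_{h\ge1}|a_h|/h$ has a finite $p$th moment.
As $a^*\ge|a_1|$, this settles the case $p>1$.

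Finally, let $p=1$ and $v\ge v_0=1+\E|a_0|$. The number
$q=\sum_{h\ge1}\Prob(|a_h|\ge hv)=\E\lfloor|a_0|/v\rfloor$ is at most $1$, so
\[
\Prob(a^*\ge v)\ge1-e^{-q}\ge\frac q2
\ge\frac1{4v}\E\big(|a_0|\one_{|a_0|\ge v}\big).
\]
Integrating over $v\ge v_0$ gives $\E|a_0|\log^+(|a_0|/v_0)\le4\E a^*<\infty$.
\end{proof}

\section{Complete Interpolating Sequences}\label{SecCIS}

Let $PW$ be the space of entire functions of type at most $\pi$ that belong to
$L^2(\R)$. A real sequence $X$ is a \textit{complete interpolating sequence} if
restriction to $X$ is an isomorphism from $PW$ onto $l^2$. This class is
strictly larger than that of sine-type sequences. The product $S$ still
converges, and the inverse map is $\{c_k\}\mapsto\sum c_k\varphi_k$
\cite{Le,LS}. Kadec's theorem \cite{Yo} states that $X$ is such a sequence
whenever $\sup_k|x_k-k-d|<\frac14$ for some real $d$. Since $S$ may now be
unbounded, we use centered samples and omit the additional sample.

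\begin{thm}\label{ThmCIS}
Let $F=\sum a_k\varphi_k$, where the $a_k$ are independent, with mean zero and
$|a_k|\le1$.

I: For every real complete interpolating sequence, there is a $\lambda>0$ such
that $\Av(\exp(\lambda F^2))<\infty$ almost surely.

II: Suppose the $a_k$ are uniformly distributed in $[-1,1]$. For every $q>2$,
there is a real complete interpolating sequence for which, almost surely,
$\Av(\exp(\lambda|F|^q))=\infty$ for all $\lambda>0$.
\end{thm}

\begin{proof}
Choose $B$ with $\Vert\sum c_k\varphi_k\Vert_{L^2}\le B\Vert\{c_k\}\Vert_{l^2}$.
Every $g\in PW$ satisfies $|g(z)|\le e^{\pi|\mathrm{Im}\,z|}\Vert g\Vert_{L^2}$,
so $\sum|\varphi_k(z)|^2\le B^2e^{2\pi|\mathrm{Im}\,z|}$. The series $F$
therefore converges almost surely in $L^2$ of every disk, and hence locally
uniformly.

Consider the norm
\[
\Vert g\Vert_r=\inf\Big\{v>0:\frac1{2r}\int_{-r}^re^{g(t)^2/v^2}dt\le2\Big\}.
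\]
If $g\in PW$ is real and $\Vert g\Vert_{L^2}\le1$, then $|g|\le1$ on $\R$, and
convexity gives $e^{g^2/v^2}\le1+g^2(e^{1/v^2}-1)$. Thus
$\Vert g\Vert_r\le(\log(1+2r))^{-1/2}$. If $G$ is a finite partial sum of $F$,
it follows that $\Vert G\Vert_r$ is a convex function of the samples with
Lipschitz constant at most $B(\log(1+2r))^{-1/2}$.

Hoeffding's inequality gives $\E e^{cG(t)^2}\le2$. With probability at least
$\frac34$, the average of $e^{cG^2}$ on $[-r,r]$ is then at most $8$, and so
that of $e^{cG^2/3}$ is at most $2$. The medians of $\Vert G\Vert_r$ are
therefore bounded independently of $G$ and $r$. Talagrand's inequality now
gives $\Prob(\Vert G\Vert_r>C)\le4/r$, and Fatou's lemma gives the same bound
for $F$. Applying the Borel-Cantelli lemma along $r=2^m$ proves (I).

For (II), choose $\frac1{2q}<\delta<\frac14$. Let $x_k=k+\frac12$ for $k<0$,
and
\[
x_k=k+\tfrac12+(-1)^m\delta\qquad\text{for }m^2\le k<(m+1)^2,\quad m\ge0.
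\]
Kadec's theorem applies to this sequence. Let $m$ be large and even, and put
$\tau=m^2$, $N=\lfloor\frac14\log m\rfloor$ and
$\Delta_m=[\tau-\frac14,\tau+\frac14]$. Within distance $m$ of $\tau$, the
sequence $X$ agrees with $X'=\{\tau\pm y_h:h\ge1\}$, where
$y_h=h-\frac12+\delta$. Elsewhere, corresponding points $x_l$ and $x_l'$ differ
by at most $\frac12$.

Suppose $t\in\Delta_m$ and $x_k=\tau\pm y_h$ with $h\le N$. In the principal
value product
\[
\varphi_k(t)=\prod_{l\ne k}\frac{t-x_l}{x_k-x_l},
\]
replacing $x_l$ by $x_l'$ multiplies a factor by $1+O(N/(l-\tau)^2)$. Replacing
$X$ by $X'$ thus multiplies $\varphi_k(t)$ by $1+O(N/m)$. The product
$\prod_h(1-z^2/y_h^2)$ is a constant multiple of
\[
S_0(z)=\frac1{\Gamma(\frac12+\delta+z)\Gamma(\frac12+\delta-z)},\qquad
\text{and}\qquad|S_0'(\pm y_h)|=\frac{\Gamma(h)}{\Gamma(h+2\delta)}
\eqsim h^{-2\delta}.
\]
So $\varphi_k$ has constant sign on $\Delta_m$, and
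$|\varphi_k|\eqsim h^{2\delta-1}$ there. The $2N$ numbers
$w_k=\int_{\Delta_m}\varphi_k$ consequently satisfy
$\sum|w_k|\gtrsim N^{2\delta}$.

Let $E_m$ be the event that the $2N$ numbers $a_k\,\mathrm{sign}(w_k)$ are all
at least $\frac12$ or all at most $-\frac12$. These events are independent and
$\Prob(E_m)\ge16^{-N}\ge1/m$, so infinitely many of them occur. Given a large
$m_0$, let $M$ be the first even $m\ge m_0$ for which $E_m$ occurs. Reversing
the signs of the $2N$ samples near $m^2$ preserves the distribution of the
samples and the event $\{M=m\}$. It reverses their contribution to
$\int_{\Delta_m}F$ and fixes the remaining contribution. Hence
\[
\Big|\int_{\Delta_M}F(t)\,dt\Big|\ge c(\log M)^{2\delta}
\]
with probability at least $\frac12$. Letting $m_0\to\infty$, we see that with
probability at least $\frac12$, this inequality holds for infinitely many
indices $m$ in place of $M$. For such $m$, Jensen's inequality gives
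\[
\Av\big(\exp(\lambda|F|^q)\big)\gtrsim m^{-2}
\exp\big(c\lambda(\log m)^{2\delta q}\big),
\]
which is unbounded because $2\delta q>1$. Each $\varphi_k$ is bounded on $\R$,
so the event that this global average is infinite for every $\lambda>0$ is a
tail event. It therefore has probability one.
\end{proof}

\end{document}
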